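\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Twist}{\mathsf{Twist}}

\title{New Lower Bounds for Certified Shortcuts:\\ Diameter $n^{1/3}$ Is Out of Reach at Linear Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogan and Parter proved that $O(n)$ shortcut edges suffice to bring the diameter of any $n$-vertex digraph down to $\widetilde O(n^{1/3})$. It has been open whether such edges can be found by an efficient algorithm that verifies each shortcut along a path. Haeupler, Roeyskoe and Zhang formalized these algorithms through \emph{certified} shortcuts. They proved a diameter lower bound of $\widetilde\Omega(n^{1/4})$ for $\widetilde O(m)$ certified edges, where $m$ is the number of edges of the graph.

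We show that at linear cost the answer is no. For every constant $\rho$ there is $\delta>0$ such that, on some sparse digraphs, $\rho m$ certified edges leave diameter $\Omega(n^{1/3+\delta})$. This is a polynomial separation between the shortcuts that exist and those that can be certified. For $\widetilde O(m)$ certified edges we raise the lower bound to $\widetilde\Omega(n^{1/3})$.

Earlier lower bounds rest on lattice constructions, which need $D^3$ vertices to carry many unique paths of length $D$. We give a recursive construction that needs only $D^{3-\Omega(1)}$ vertices, for any constant number of paths through each vertex. It also improves the lower bound for linear-size reachability preservers. Finally, we show that the optimal exponent for sourcewise shortcuts is $1/2$.
\end{abstract}

\section{Introduction}

A parallel search advances one edge per step, so its depth is governed by the \emph{diameter} of the digraph: the largest distance from a vertex to a vertex that it reaches. Thorup \cite{Tho92} proposed to shrink the diameter in advance by adding a few edges of the transitive closure, called a \emph{shortcut set}. For three decades, the best guarantee for $O(n)$ added edges was the diameter $\widetilde O(\sqrt n)$ obtained by sampling vertices \cite{UY91}. Kogan and Parter \cite{KP22} improved it to $\widetilde O(n^{1/3})$ by sampling paths as well. On the other side, work starting with Hesse \cite{Hes03,HP18,LVWX22} has reached lower bounds of $\Omega(n^{1/4})$ for $O(n)$ added edges \cite{BH23,VXX24} and $\Omega(n^{2/9})$ for $O(m)$ added edges \cite{HXX25}.

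Shortcuts are meant to be computed, and the stated hope of \cite{KP22} was for better parallel and distributed algorithms. Yet the near-linear time constructions of \cite{JLS19,KP23} stop at diameter about $\sqrt n$, and the recent gains of \cite{ABPS26} require non-sparse graphs. Haeupler, Roeyskoe and Zhang \cite{HRZ26} isolated what the efficient constructions have in common: an algorithm learns that $u$ reaches $v$ by walking along a path. The following is their model, except that we charge less.

\begin{defn}[Certified shortcuts]
A \emph{certified procedure} on a DAG $G$ starts with $H=\emptyset$ and works in rounds. In each round it picks a path $Q$ in $G\cup H$, and adds to $H$ any set of edges $(u,v)$ with $u$ before $v$ on $Q$. Its \emph{cost} is the total number of interior vertices of the picked paths. A shortcut set $H$ is \emph{certified} if every $(u,v)\in H$ has a vertex $w$ with $(u,w),(w,v)\in G\cup H$.
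\end{defn}

The procedure is told for free which paths to pick. A certified set $H$ is produced by a procedure of cost $|H|$, which inserts the edges by increasing span in a topological order. It is shown in \cite{HRZ26} that the constructions of \cite{Fin18,JLS19,KP23} can be certified at cost $\widetilde O(m)$, and that the particular construction of \cite{KP22} cannot. This leaves room for some other construction with the same guarantee.

\begin{question}\label{q:main}
Can a certified procedure of cost $O(m)$ always reach diameter $\widetilde O(n^{1/3})$?
\end{question}

Two lower bounds are proved in \cite{HRZ26}: diameter $\widetilde\Omega(n^{1/4})$ at cost $\widetilde O(m)$, and diameter $\widetilde\Omega(n^{1/3})$ at cost $\widetilde O(n)$. The second uses graphs that have more edges than the budget. Neither bound answers Question \ref{q:main}. The authors describe both as the apparent limits of the known constructions, and write of the second:
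\begin{quote}
\emph{This suggests the demand of significantly new techniques to obtain diameter lower bounds better than $\Omega(n^{1/3})$ for $O(n)$-size shortcuts.}
\end{quote}
We pass both limits and answer the question in the negative.

\subsection{Our Contribution.}

\begin{thm}[Lower Bound for Certified Shortcuts]\label{thm:main}
There is an absolute constant $c$ with the following property. For all $n\ge2$ and $\rho\ge 2$, there is an $n$-vertex DAG with $m\le n$ edges on which every certified procedure of cost at most $\rho n$ leaves diameter at least
\[
\rho^{-c}\cdot n^{1/3+\delta},\qquad\text{where}\quad \delta=\frac{1}{c\,\rho^4\log\rho}\,.
\]
\end{thm}

\begin{cor}\label{cor:main}
In the worst case, certified procedures (and so certified shortcut sets) leave diameter
\begin{enumerate}
\item $\Omega(n^{1/3+\delta})$ at cost $\rho(n+m)$, for every constant $\rho$ and some $\delta=\delta(\rho)>0$;
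\item $\widetilde\Omega(n^{1/3})$ at cost $\widetilde O(n+m)$;
\item $n^{1/3-o(1)}$ at cost $(n+m)^{1+o(1)}$.
\end{enumerate}
\end{cor}

By \cite{KP22}, the graphs of the first item have shortcut sets of $n$ edges and diameter $\widetilde O(n^{1/3})$. Certification therefore costs a polynomial factor in the diameter. The gap remains super-polylogarithmic up to cost $m\log^{1/5}n$.

The other two items raise the exponent of \cite{HRZ26} from $1/4$ to $1/3$. In particular, an algorithm that builds certified shortcuts with almost-linear work and then runs a breadth-first search needs depth $n^{1/3-o(1)}$. A directed hopset of any finite stretch is a shortcut set, so all three items also apply to certified hopsets.

\paragraph{Implication for Reachability Preservers.}
Given $p$ vertex pairs, a \emph{reachability preserver} is a subgraph in which the same pairs are connected. Preservers with $O(n)$ edges always exist for $p=O(\sqrt n)$ \cite{BHT23}. The known lower bounds are $\Omega(n^{2/(d+1)}p^{(d-1)/d})$ for integers $d\geq 2$ \cite{CE06,AB18}. They exceed a linear bound only when $p=\omega(n^{2/3})$. We show that $n^{2/3}$ is not the threshold.

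\begin{thm}[Preservers Below $n^{2/3}$ Pairs]\label{thm:pres}
For every $C\geq 2$ there is $\delta=\Omega(1/(C^2\log C))$ such that, for all large $n$, some $n$-vertex DAG has at most $n^{2/3-\delta}$ pairs whose every reachability preserver has more than $Cn$ edges.
\end{thm}

\paragraph{Sourcewise Shortcuts.}
Suppose that only distances from a set $S$ of sources matter, and that no certification is required. Vassilevska Williams, Xu and Xu \cite{VXX24} showed that the method of \cite{KP22} reduces these distances to $\widetilde O(|S|^{1/2})$ with $O(n)$ edges. They also proved a lower bound of $\widetilde\Omega(|S|^{1/3})$. A small variant of one of our gadgets closes this gap in the exponent.

\begin{thm}[Tight Sourcewise Exponent]\label{thm:source}
For all $\epsilon>0$ and $C\geq 1$, there are arbitrarily large DAGs with source sets $S$ of size $n^{\Omega(\epsilon)}$ and the following property. After any $C(n+m)$ shortcut edges are added, some source is at finite distance at least $|S|^{1/2-\epsilon}$ from some vertex.
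\end{thm}

\paragraph{Open Problems.}
We do not determine the exponent for unrestricted linear-size shortcuts. Theorem \ref{thm:main} concerns the certified model only. Its $\delta$ is very small and vanishes as $\rho$ grows, so it does not exclude diameter $\widetilde O(n^{1/3})$ at cost $\widetilde O(m)$. Such an upper bound would match Corollary \ref{cor:main}, and we regard it as the natural next goal.

\subsection{A New Lower Bound Approach.}

A certified procedure has to walk along most of a unique path in order to shorten it much. We therefore want a small graph with $r$ long unique paths through every vertex, where $r$ is large compared to $\rho$.

The standard construction has $D$ layers, each a planar grid. Paths of \emph{class} $a$ move with velocity $v_a$, where $v_1,\dots,v_r$ are the corners of a convex polygon. They are unique because $v_a$ is an extreme point. After $D$ steps the classes have drifted $\Theta(D)$ apart, so a layer needs $D^2$ points and $n=\Theta(D^3)$.

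To save space, we make the paths zigzag. Turn the polygon alternately by $+\alpha$ and $-\alpha$, for an angle $\alpha$ of order $1/r$. Each class stays extreme, and its net displacement shrinks by a factor $\cos\alpha$. Repeating this recursively at every scale would shrink the layers by a power of $D$. However, the rotations add up. Soon no linear functional is maximized by $v_a$ at all times, and uniqueness is lost.

Our remedy is to stop relying on convexity inside a recursive piece. We keep only two facts about the piece. First, its paths are nearly straight. Second, the paths of each class are linearly ordered, so that leaving a path always leads to a later one. Different pieces have unrelated orders, and we reconcile them as follows.

We group the paths of each class into small cells, and delete the vertices near the cell walls. Straightness then makes the walls one-way. Inside each cell we reconnect consecutive pieces, matching the first path to the first, the second to the second, and so on. This moves a path only within its cell, and a short gap between the pieces absorbs the error. The deleted vertices and the gaps cost less than the factor $\cos\alpha$ gains.

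The resulting graph has about $rn$ edges, as many as the cost it forces. To make it sparse, we replace each vertex by a small graph in which many paths share each edge. The extra dimensions needed for such sharing are confined to this small graph, so they cost a factor $\mathrm{poly}(r)$ in place of a factor $D$.

\paragraph{Earlier Ideas.}
For $r=3$, systems that beat the lattice follow from the $2$-comparable sets of triples (tripod packings) of Gowers and Long \cite{GL21}. These are lexicographic powers of a fixed example, and they suggested both our ordered systems and our final substitution step. Three classes do not suffice here, as $r$ must exceed $\rho$. The zigzag is in the spirit of laminates in convex integration, and of the examples around the multilinear Kakeya inequality for Lipschitz curves (see \cite{Gut15}). The small inner graph is an alternation product \cite{Hes03,LVWX22} with Behrend-type steps, and replacing vertices by inner graphs goes back to the obstacle product \cite{AB17}. Lemma \ref{lem:count} adapts a counting argument of \cite{HRZ26}.

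\subsection{Preliminaries.}
A path $P$ is \emph{unique} if it is the only path between its endpoints. Its subpath from $u$ to $v$ is denoted by $P[u,v]$, and is unique as well. To \emph{expand} a path of $G\cup H$ is to replace each shortcut edge by a path of $G$ with the same endpoints. We identify $\mathbb R^2$ with $\mathbb C$, and write $\ii$ for the imaginary unit. We use the bound $\sin x\ge 2x/\pi$ for $0\le x\le\pi/2$.

\medskip\noindent\textbf{Roadmap.}
Section \ref{sec:systems} contains the recursive construction and proves Theorem \ref{thm:pres}. Section \ref{sec:cert} proves Theorem \ref{thm:main}, and Section \ref{sec:source} proves Theorem \ref{thm:source}.

\section{Unique Paths in Fewer than $D^3$ Vertices}\label{sec:systems}

\subsection{Ordered Systems.}

\begin{defn}[$r$-system]
An \emph{$r$-system} is a finite set $U$ of points with a \emph{time} map $t:U\to\mathbb R$. For each \emph{class} $a\in\{1,\dots,r\}$ it also has a \emph{label} map $\ell_a:U\to\Z^2$ and a linear order $\prec_a$ on $\Z^2$. We require:
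\begin{itemize}
\item[(S)] If $u\ne u'$, $\ell_b(u)=\ell_b(u')$ and $t(u)\le t(u')$, then $t(u)<t(u')$ and $\ell_a(u)\prec_a\ell_a(u')$ for all $a\ne b$.
\end{itemize}
An \emph{$a$-chain} is the nonempty set of all points with a given label $\ell_a$, sorted by time. The graph $G(U)$ has an edge $(u,u')$ whenever $u'$ follows $u$ immediately on some chain.
\end{defn}

Every subset of an $r$-system is an $r$-system. By (S), two points share a label in at most one class, so each edge of $G(U)$ has a well-defined class.

\begin{lem}\label{lem:unique}
The graph $G(U)$ is a DAG, and every chain is a unique path in it.
\end{lem}
\begin{proof}
Time increases along every edge. The label $\ell_a$ is constant along edges of class $a$, and strictly increases in $\prec_a$ along all other edges. So a path between the ends of an $a$-chain uses only edges of class $a$. At most one such edge leaves each point.
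\end{proof}

The main result of this section is the following. The lattice construction corresponds to $\delta_r=0$.

\begin{thm}\label{thm:system}
For all $r\ge3$ and $N\ge1$ there is an $r$-system with $N$ points and at most $r^{O(1)}N^{2/3-\delta_r}$ chains in each class, where $\delta_r=\Omega(1/(r^2\log r))$.
\end{thm}

Fix $r\geq 3$, and set
\[
v_a=e^{2\pi\ii a/r},\qquad \alpha=\frac1{2r},\qquad \eta=\frac1{32r^2},\qquad K=2^{17}r^8 .
\]
Also fix an integer $W\geq 1$, to be chosen at the end.

\begin{defn}[Straight systems]
Let $\zeta\in\mathbb C$ with $|\zeta|=1$. An $r$-system is \emph{$(\zeta,T)$-straight} if every point $u$ has $0\le t(u)\le T$, and has a \emph{position} $x(u)\in\{0,\dots,W-1\}^2$ such that
\[
\bigl|\ell_a(u)-x(u)+t(u)\,\zeta v_a\bigr|\le T/K\qquad\text{for all } a .
\]
\end{defn}

Thus the positions along an $a$-chain stay close to a line of velocity $\zeta v_a$. Straightness says nothing about the orders $\prec_a$.

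\subsection{The Twisting Step.}

The next lemma increases the number of points by a larger factor than the duration $T$.

\begin{lem}\label{lem:twist}
Let $T\ge K$. Suppose that for every unit $\zeta$ there is a $(\zeta,T)$-straight system with at least $N$ points. Then for every unit $\zeta$ there is a $(\zeta,T')$-straight system with at least $2K(1-\eta)N$ points, where $T'=2K(1-2\eta)T$.
\end{lem}

Fix $\zeta$. Define an error bound $B$, a cell size $s$ and a gap length $g$ by
\[
B=T/K\ge1,\qquad s=512r^3B,\qquad g=(1-2\eta-\cos\alpha)\,T .
\]
Since $\alpha^2=8\eta$, we have $\cos\alpha\le1-\alpha^2/2+\alpha^4/24\le1-3\eta$. Hence
\begin{equation}\label{eq:gap}
g\ge\eta T=8r^3s .
\end{equation}
The cells of class $a$ are cut out by two real-linear functionals of norm one,
\[
\phi_a^{\pm}(y)=-\re\frac{y}{\zeta v_a e^{\pm\ii\alpha}}\, .
\]

\begin{clm}\label{clm:phi}
\emph{(a)} If $b\ne a$ and $\zeta'\in\{\zeta,\zeta e^{\ii\alpha},\zeta e^{-\ii\alpha}\}$, then $\phi_a^\pm\bigl(\zeta'(v_b-v_a)\bigr)\ge4/r^2$ for both signs.

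\noindent\emph{(b)} If $|\phi_a^+(y)|\le s$ and $|\phi_a^-(y)|\le s$, then $|y|\le4rs$.
\end{clm}
\begin{proof}
(a) The value equals $\re\bigl((1-e^{\ii\psi})e^{\ii\beta}\bigr)$ for some $\psi\in[2\pi/r,\,2\pi-2\pi/r]$ and $|\beta|\le 2\alpha=1/r$. We have $1-e^{\ii\psi}=2\sin(\psi/2)\,e^{\ii(\psi-\pi)/2}$. So the modulus of the product is at least $2\sin(\pi/r)\ge4/r$. Its argument has absolute value at most $\pi/2-\pi/r+1/r\le\pi/2-\pi/(2r)$, so the cosine of the argument is at least $\sin(\pi/(2r))\ge1/r$.

(b) Write $-y/(\zeta v_a)=y_1+\ii y_2$. Then $\phi_a^\pm(y)=y_1\cos\alpha\pm y_2\sin\alpha$, and so $|y_1|\cos\alpha+|y_2|\sin\alpha\le s$. Therefore $|y|\le s/\sin\alpha\le\pi rs$.
\end{proof}

\begin{framed}
\begin{center}\textbf{Procedure $\Twist$}\end{center}
\noindent\textbf{Input:} Disjoint systems $U_0,\dots,U_{2K-1}$, called \emph{pieces}, each with at least $N$ points. The piece $U_j$ is $(\zeta_j,T)$-straight, where $\zeta_j=\zeta e^{(-1)^j\ii\alpha}$.

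\noindent\textbf{Output:} A $(\zeta,T')$-straight system with times $t'$, labels $\ell'_a$ and orders $\prec'_a$. Positions do not change.
\begin{enumerate}
\item \emph{Concatenate.} Let $Z_j=\sum_{i<j}(T\zeta_i+g\zeta)$, and let $z_{a,j}\in\Z^2$ be a lattice point nearest to $Z_jv_a$. For $u\in U_j$ set
\[
Z(u)=Z_j+t(u)\zeta_j,\qquad t'(u)=\re\bigl(Z(u)/\zeta\bigr),\qquad \hat\ell_a(u)=\ell_a(u)-z_{a,j}.
\]
Let $\prec_{a,j}$ be the class-$a$ order of $U_j$, translated in the same way.

\item \emph{Form cells.} Pick $\xi\in[0,s)$ uniformly at random. The $a$-cell of $y\in\Z^2$ has the index
\[
\bigl(\lfloor(\phi_a^+(y)+\xi)/s\rfloor,\ \lfloor(\phi_a^-(y)+\xi)/s\rfloor\bigr).
\]
The order $\prec'_a$ compares these indices lexicographically, and is an arbitrary fixed linear order inside each cell.

\item \emph{Clear the walls.} Delete $u$ if, for some class $a$ and some sign, $\phi_a^\pm(\hat\ell_a(u))+\xi$ is at distance at most $4B$ from $s\Z$.

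\item \emph{Sort the cells.} Let $\pi_{a,j}$ be the permutation of $\Z^2$ that maps every $a$-cell onto itself and, inside each cell, turns $\prec_{a,j}$ into $\prec'_a$. For each remaining $u\in U_j$, set $\ell'_a(u)=\pi_{a,j}(\hat\ell_a(u))$.
\end{enumerate}
\end{framed}

By Claim \ref{clm:phi}(b), cells are finite and have diameter at most $4rs$. So the permutations in Step (4) exist, and move each label by at most $4rs$. The rounding in Step (1) adds an error of at most $1\le B$. Hence, for every remaining point $u$ and every class $a$,
\begin{align}
\bigl|\hat\ell_a(u)-x(u)+Z(u)v_a\bigr|&\le2B,\label{eq:hat}\\
\bigl|\ell'_a(u)-x(u)+Z(u)v_a\bigr|&\le2B+4rs\le5rs.\label{eq:new}
\end{align}

\paragraph{Size Bound.}
A fixed point meets each of the $2r$ conditions of Step (3) with probability $8B/s$. It is deleted with probability at most $16rB/s=\eta$. We fix a value of $\xi$ for which at least $2K(1-\eta)N$ points remain.

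\paragraph{Straightness.}
For $u\in U_j$ we have
\[
t'(u)=j(1-2\eta)T+t(u)\cos\alpha .
\]
Since $\cos\alpha<1-2\eta$, the pieces occupy disjoint intervals of $[0,T']$, in the order of their indices. The imaginary part of $Z(u)/\zeta$ is $t(u)\sin\alpha$ for even $j$, and $(T-t(u))\sin\alpha$ for odd $j$. Thus $|Z(u)-t'(u)\zeta|\le T/2$. Together with (\ref{eq:new}) and $5rs\le T/2$, this gives
\[
\bigl|\ell'_a(u)-x(u)+t'(u)\zeta v_a\bigr|\le T\le T'/K .
\]

\paragraph{Property (S).}
Let $u\ne u'$ be remaining points with $\ell'_b(u)=\ell'_b(u')$ and $t'(u)\le t'(u')$. Fix $a\ne b$, and put $\Delta=Z(u')-Z(u)$.

\medskip\noindent\emph{Case 1: both points lie in one piece $U_j$.}
As $\pi_{b,j}$ is a permutation, $\hat\ell_b(u)=\hat\ell_b(u')$. Property (S) for $U_j$ gives $t'(u)<t'(u')$ and $\hat\ell_a(u)\prec_{a,j}\hat\ell_a(u')$. Apply (\ref{eq:hat}) to both points, for the classes $a$ and $b$. The positions cancel, and we get
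\[
\bigl|\hat\ell_a(u')-\hat\ell_a(u)-\Delta\,(v_b-v_a)\bigr|\le8B .
\]
Here $\Delta$ is a positive multiple of $\zeta_j$. By Claim \ref{clm:phi}(a), each of the two values $\phi_a^\pm(\hat\ell_a(\cdot))+\xi$ drops by at most $8B$ from $u$ to $u'$.

Suppose a coordinate of the cell index dropped. Then a multiple of $s$ would lie between the corresponding values at $u$ and $u'$, within $4B$ of one of them. That point would have been deleted in Step (3). So neither coordinate drops.

If $\hat\ell_a(u)$ and $\hat\ell_a(u')$ are in different cells, the cell of $u'$ is therefore lexicographically later. Since $\pi_{a,j}$ preserves cells, $\ell'_a(u)\prec'_a\ell'_a(u')$. If they are in the same cell, the same conclusion holds by the choice of $\pi_{a,j}$.

\medskip\noindent\emph{Case 2: the points lie in different pieces.}
Then $u$ lies in the earlier piece, and $t'(u)<t'(u')$. The number $\Delta$ is a nonnegative combination of $\zeta e^{\ii\alpha}$, $\zeta e^{-\ii\alpha}$ and $\zeta$, in which $\zeta$ has coefficient at least $g$. Applying (\ref{eq:new}) four times gives
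\[
\bigl|\ell'_a(u')-\ell'_a(u)-\Delta\,(v_b-v_a)\bigr|\le20rs .
\]
By Claim \ref{clm:phi}(a) and (\ref{eq:gap}),
\[
\phi_a^+(\ell'_a(u'))-\phi_a^+(\ell'_a(u))\ \ge\ 4g/r^2-20rs\ \ge\ 12rs\ \ge\ s .
\]
So the first coordinate of the cell index strictly increases, and $\ell'_a(u)\prec'_a\ell'_a(u')$. This proves Lemma \ref{lem:twist}.

\subsection{Iterating the Step.}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Let $A=2K(1-2\eta)$, and define $\gamma$ by $A^{1+\gamma}=2K(1-\eta)$. Since $(1-\eta)/(1-2\eta)\ge1+\eta$, we have
\[
1\ge\gamma\ge\frac{\log(1+\eta)}{\log(2K)}=\Omega\Bigl(\frac1{r^2\log r}\Bigr).
\]
Let $k\ge0$ be the least integer with $A^{(3+\gamma)k}\ge N$, and set $W=\lceil KA^k\rceil$.

Start with the points $x\in\{0,\dots,W-1\}^2$. Give $x$ time $0$, position $x$ and label $x$ in every class, and use arbitrary orders. No two points share a label, so this is a $(\zeta,K)$-straight system for every $\zeta$. Applying Lemma \ref{lem:twist} $k$ times gives a $(1,KA^k)$-straight system with at least $A^{(1+\gamma)k}W^2\ge N$ points. Keep $N$ of them.

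By straightness, every label is within distance $2W$ of $\{0,\dots,W-1\}^2$. Each class thus has at most $25W^2\le100K^2A^{2k}$ chains. The choice of $k$ gives $A^{(3+\gamma)(k-1)}<N$, so this number is at most
\[
100K^2A^2\,N^{2/(3+\gamma)}\le400K^4\,N^{2/3-\gamma/6}.
\]
The theorem holds with $\delta_r=\gamma/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Apply Theorem \ref{thm:system} with $r=\lceil C\rceil+1$ and $N=n$. Take the endpoints of the chains as the pairs. For large $n$, there are $p\le n^{2/3-\delta_r/2}$ chains. By Lemma \ref{lem:unique}, a preserver contains every edge of $G(U)$. The chains are edge-disjoint and each point lies on $r$ of them, so there are $rn-p>Cn$ edges.
\end{proof}

\section{Lower Bounds for Certified Shortcuts}\label{sec:cert}

\subsection{The Cost of Shortening Unique Paths.}

Let $G$ be a DAG with a set of pairwise non-adjacent vertices called \emph{junctions}. Let $\mathcal P$ be a family of unique paths that start and end at junctions. The junctions cut each path into \emph{blocks}, and every block has an interior vertex. An edge $(u,v)$ \emph{jumps} a block of $P\in\mathcal P$ if $u,v\in P$ and $P[u,v]$ contains the block. By uniqueness, no edge of $G$ jumps a block.

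Let $Q$ be a path in $G\cup H$ between two vertices $u,v$ of $P$. It can only expand to $P[u,v]$, so its vertices lie on $P$ in order. Consequently:
\begin{itemize}
\item[(J)] Every block in $P[u,v]$ is jumped by an edge of $Q$, or has a vertex of $Q$ in its interior.
\end{itemize}

\begin{lem}\label{lem:count}
Suppose that no block lies on two paths of $\mathcal P$, and let $\Gamma$ be the total number of blocks. A certified procedure that reaches diameter at most $h$ has cost at least $\Gamma-h|\mathcal P|$.
\end{lem}
\begin{proof}
At the end of the procedure, (J) shows that each path of $\mathcal P$ has at most $h$ blocks that are not jumped. It remains to show that the number of jumped blocks grows in each round by at most the cost of the round.

Let $Q$ be the path picked in the round, and fix an expansion $\bar Q$ of it. Suppose that a block $\beta$ of $P$ is jumped for the first time, by a new edge $(u,v)$. Then $\bar Q[u,v]=P[u,v]$ contains $\beta$. No edge of $Q$ jumps $\beta$, so by (J) some vertex $y$ of $Q$ is interior to $\beta$. This $y$ is an interior vertex of $Q$. It determines $\beta$, which is the part of $\bar Q$ between the two junctions nearest to $y$ on either side. So distinct new blocks are charged to distinct interior vertices of $Q$.
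\end{proof}

\subsection{A Sparse Inner Graph.}

For integers $d,q\ge2$ and $L\ge1$, we define a graph $I(d,q,L)$ with layers $0,\dots,dL$. The vertices of a layer are points $y=(y_0,y_1,\dots,y_d)\in\Z^{d+1}$. Put $i(l)=1+(l\bmod d)$. A step of \emph{value} $j\in\{0,\dots,q-1\}$ from layer $l$ to layer $l+1$ adds $j$ to coordinate $i(l)$ and $j^2$ to coordinate $0$. Let
\[
Y=\{0,\dots,Lq^2-1\}\times\{0,\dots,Lq-1\}^d,\qquad w=|Y|=L^{d+1}q^{d+2}.
\]
For $a\in\{0,\dots,q-1\}^d$ and $y\in Y$, the \emph{track} $\tau(a,y)$ starts at $y$ in layer $0$, and leaves each layer $l$ by the step of value $a_{i(l)}$. The graph $I(d,q,L)$ is the union of all tracks. Finally, define
\[
f_a(y)=y_0-2\sum_{i=1}^d a_iy_i .
\]

\begin{lem}\label{lem:tracks}
The graph $I(d,q,L)$ has the following properties.
\begin{itemize}
\item[(T1)] Each layer has at most $(d+1)2^dw$ vertices, and out-degrees are at most $q$.
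\item[(T2)] A path of $d$ edges lies on at most one track.
\item[(T3)] If a path runs from $y$ in layer $0$ to the end of $\tau(a,y')$, then $f_a(y')\ge f_a(y)$. Equality holds only if the path is $\tau(a,y')$.
\end{itemize}
\end{lem}
\begin{proof}
Coordinate $0$ stays in $[0,(d+1)Lq^2)$ and the other coordinates stay in $[0,2Lq)$, which gives (T1). The values of $d$ consecutive steps determine $a$, and then any vertex determines the start of the track. This gives (T2).

A step of value $j$ from layer $l$ changes $f_a$ by $(j-a_{i(l)})^2-a_{i(l)}^2$. The path in (T3) and the track $\tau(a,y')$ end at the same vertex. If the path has values $j_0,j_1,\dots$, it follows that $f_a(y')-f_a(y)=\sum_l(j_l-a_{i(l)})^2$. The sum vanishes only if the two paths take the same steps, and then they coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Set $q=\lceil200\rho\rceil+1$, $r=q^2$ and $N=\lfloor n/(50q^9)\rfloor$. If $N=0$, then the claimed bound is at most $1$ for a large enough $c$, and a graph with one edge suffices. So assume that $N\ge1$.

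Let $U$ be the $r$-system on $N$ points from Theorem \ref{thm:system}, and let $\Lambda\le r^{O(1)}N^{2/3-\delta_r}$ be the largest number of chains in a class. Index its classes by $a\in\{0,\dots,q-1\}^2$. Let $I=I(2,q,q)$, for which $w=q^7$.

\begin{framed}
\begin{center}\textbf{The Lower Bound Graph $G$}\end{center}
\begin{enumerate}
\item Take a copy $I_u$ of $I$ for each $u\in U$.
\item For each edge $(u,u')$ of $G(U)$, of class $a$, and each $y\in Y$, add a \emph{link} from the end of $\tau(a,y)$ in $I_u$ to the start of $\tau(a,y)$ in $I_{u'}$.
\item Subdivide every edge once, and add isolated vertices to reach $n$ vertices.
\end{enumerate}
\end{framed}

For each $a$-chain and each $y\in Y$, the family $\mathcal P$ has one path. It follows $\tau(a,y)$ through the copies along the chain, using the links between them.

\paragraph{Size Bound.}
Let $\Sigma=25q^9N$, so that $n/4\le\Sigma\le n/2$. By (T1), a copy of $I$ has at most $12w(2q+1)\le25q^9$ vertices and at most $24q^2w=24q^9$ edges. At most $q^2w=q^9$ links leave it. Before Step (3) there are thus at most $\Sigma$ vertices and $\Sigma$ edges. After subdividing, there are at most $2\Sigma\le n$ of each. The graph is acyclic because $G(U)$ and $I$ are.

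\paragraph{Uniqueness.}
Consider the path of $\mathcal P$ given by an $a$-chain $u_1,\dots,u_k$ and by $y\in Y$. Let $P'$ be any path with the same endpoints. The copies visited by $P'$ form a path of $G(U)$ from $u_1$ to $u_k$. By Lemma \ref{lem:unique} this path is the chain itself, so all links on $P'$ have class $a$.

Hence there are $y^1,\dots,y^{k+1}\in Y$, with $y^1=y^{k+1}=y$, such that $P'$ crosses $I_{u_i}$ from the start of $\tau(a,y^i)$ to the end of $\tau(a,y^{i+1})$. By (T3),
\[
f_a(y^1)\le f_a(y^2)\le\dots\le f_a(y^{k+1})=f_a(y^1).
\]
Equality holds throughout. By (T3) again, $P'$ follows $\tau(a,y)$ in every copy.

\paragraph{Diameter Bound.}
Let the junctions be the original vertices in the even layers of the copies. A block is then a subdivided link, or a subdivided pair of consecutive edges of some copy $I_u$. A link determines the edge $(u,u')$, and with it $a$ and $y$. A block in $I_u$ determines $a$ and $y$ by (T2). In both cases, $u$ and $a$ determine the chain. So no block lies on two paths of $\mathcal P$.

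Each copy contains $q^2w$ tracks, and each track has $q$ blocks. Therefore
\[
\Gamma\ge q^3wN,\qquad |\mathcal P|\le q^2w\Lambda .
\]
Suppose that a certified procedure reaches diameter $h\le qN/(2\Lambda)$. By Lemma \ref{lem:count}, its cost is at least
\[
q^3wN/2=q\Sigma/50\ge qn/200>\rho n .
\]
So every procedure of cost at most $\rho n$ leaves diameter greater than
\[
\frac{qN}{2\Lambda}\ \ge\ \frac{N^{1/3+\delta_r}}{r^{O(1)}}\ \ge\ \frac{n^{1/3+\delta_r}}{\rho^{O(1)}} .
\]
Since $r=\Theta(\rho^2)$, we have $\delta_r=\Omega(1/(\rho^4\log\rho))$. This proves Theorem \ref{thm:main}. Corollary \ref{cor:main} follows by taking $\rho$ constant, polylogarithmic or $n^{o(1)}$, as $n+m\le2n$.

\section{Lower Bounds for Sourcewise Shortcuts}\label{sec:source}

In this section we prove Theorem \ref{thm:source}. Property (T3) depends on the start of a path only through the value of $f_a$. So a single source can serve all tracks $\tau(a,y)$ that have the same $a$ and the same $f_a(y)$.

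Assume that $\epsilon<1/2$, and fix $d=\lceil1/\epsilon\rceil+1$. Let $q$ be large and let $L=q^{d-2}$. Hidden constants may depend on $d$. For each track $\tau(a,y)$ of $I(d,q,L)$, we add an \emph{access path} $p_0\to p_1\to\dots\to p_d$, where
\[
p_i=\Bigl(i;\ y_1,\dots,y_i;\ a_{i+1},\dots,a_d;\ y_0-2\sum_{k>i}a_ky_k\Bigr).
\]
Equal tuples are the same vertex, and $p_d$ is identified with the start $y$ of the track. The set $S$ consists of the vertices $p_0=(0;a;f_a(y))$. Let $\mathcal P$ contain each track preceded by its access path, so that $|\mathcal P|=q^dw$.

\paragraph{Size Bound.}
The last entry of a tuple takes $O(Lq^2)$ values. Hence $q^d\le|S|=O(q^{d+2}L)=O(q^{2d})$. An edge $p_{i-1}\to p_i$ is determined by $p_{i-1}$ and $y_i$, so there are $O((Lq)^iq^{d-i+1}Lq^2)=O(qw)$ such edges. With (T1), this gives
\[
n+m=O(Lqw)=O(q^{d-1}w).
\]
For large $q$ we thus have $C(n+m)<|\mathcal P|$. Since $w=q^{d^2}$, we also have $|S|=n^{\Omega(\epsilon)}$.

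\paragraph{Uniqueness.}
The $i$-th access edge replaces $a_i$ by some $y_i$, and adds $2a_iy_i$ to the last entry. So a source $(0;a;z)$ reaches a vertex $y$ of layer $0$ only if $f_a(y)=z$, and then by only one path. By the equality case of (T3), every path of $\mathcal P$ is unique.

\paragraph{Diameter Bound.}
Cut each track into $L$ blocks of $d$ edges, and define jumping as in Section \ref{sec:cert}. If one edge jumps blocks of two paths of $\mathcal P$, then by uniqueness the two paths share a block. By (T2) they are equal. So after fewer than $|\mathcal P|$ shortcuts are added, some path of $\mathcal P$ has no jumped block. By (J), its endpoints remain at distance at least $L$. Finally,
\[
L=q^{d-2}=\Omega\bigl(|S|^{1/2-1/d}\bigr),
\]
which is at least $|S|^{1/2-\epsilon}$ for large $q$. This proves Theorem \ref{thm:source}.

\begin{thebibliography}{LVWX22}\small
\bibitem[AB17]{AB17} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 2017.
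\bibitem[AB18]{AB18} A. Abboud and G. Bodwin. Reachability preservers: new extremal bounds and approximation algorithms. \emph{SODA}, 2018.
\bibitem[ABPS26]{ABPS26} V. Ashvinkumar, A. Bernstein, M. Probst Gutenberg and T. Saranurak. Parallel reachability and shortest paths on non-sparse digraphs: near-linear work and sub-square-root depth. arXiv:2605.03892, 2026.
\bibitem[BH23]{BH23} G. Bodwin and G. Hoppenworth. Folklore sampling is optimal for exact hopsets: confirming the $\sqrt n$ barrier. \emph{FOCS}, 2023.
\bibitem[BHT23]{BHT23} G. Bodwin, G. Hoppenworth and O. Trabelsi. Bridge girth: a unifying notion in network design. \emph{FOCS}, 2023.
\bibitem[CE06]{CE06} D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.}, 2006.
\bibitem[Fin18]{Fin18} J. Fineman. Nearly work-efficient parallel algorithm for digraph reachability. \emph{STOC}, 2018.
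\bibitem[GL21]{GL21} W. T. Gowers and J. Long. The length of an $s$-increasing sequence of $r$-tuples. \emph{Combin. Probab. Comput.}, 2021.
\bibitem[Gut15]{Gut15} L. Guth. A short proof of the multilinear Kakeya inequality. \emph{Math. Proc. Cambridge Philos. Soc.}, 2015.
\bibitem[Hes03]{Hes03} W. Hesse. Directed graphs requiring large numbers of shortcuts. \emph{SODA}, 2003.
\bibitem[HP18]{HP18} S.-E. Huang and S. Pettie. Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts. \emph{SWAT}, 2018.
\bibitem[HRZ26]{HRZ26} B. Haeupler, A. Roeyskoe and Z. Zhang. Better diameter bounds for efficient shortcuts and a structural criterion for constructiveness. arXiv:2602.10747, 2026.
\bibitem[HXX25]{HXX25} G. Hoppenworth, Y. Xu and Z. Xu. New separations and reductions for directed preservers and hopsets. \emph{SODA}, 2025.
\bibitem[JLS19]{JLS19} A. Jambulapati, Y. P. Liu and A. Sidford. Parallel reachability in almost linear work and square root depth. \emph{FOCS}, 2019.
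\bibitem[KP22]{KP22} S. Kogan and M. Parter. New diameter-reducing shortcuts and directed hopsets: breaking the $O(\sqrt n)$ barrier. \emph{SODA}, 2022.
\bibitem[KP23]{KP23} S. Kogan and M. Parter. Faster and unified algorithms for diameter reducing shortcuts and minimum chain covers. \emph{SODA}, 2023.
\bibitem[LVWX22]{LVWX22} K. Lu, V. Vassilevska Williams, N. Wein and Z. Xu. Better lower bounds for shortcut sets and additive spanners via an improved alternation product. \emph{SODA}, 2022.
\bibitem[Tho92]{Tho92} M. Thorup. On shortcutting digraphs. \emph{WG}, 1992.
\bibitem[UY91]{UY91} J. Ullman and M. Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.}, 1991.
\bibitem[VXX24]{VXX24} V. Vassilevska Williams, Y. Xu and Z. Xu. Simpler and higher lower bounds for shortcut sets. \emph{SODA}, 2024.
\end{thebibliography}

\end{document}
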